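\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\title{Zero-cycles on surfaces of lines via cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts compared zero-cycles on the surface of lines meeting a fixed line in a cubic fourfold with the Shen--Vial decomposition for the Fano variety. We give a short proof of his theorem, using the lines on a smooth cubic surface and two degenerate triangles. The non-vanishing statement for invariant cycles is obtained for every smooth cubic fourfold.
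\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lines in a smooth complex cubic fourfold $X\subset\PP^5$ are parametrised by a hyperk\"ahler fourfold $F$; see \cite{BD}. Shen and Vial \cite{SV} decomposed its group of zero-cycles as
\begin{equation}\label{eq:dec}
A\coloneqq\CH_0(F)=A_4\oplus A_2\oplus A_0,\qquad A_0=\ZZ\cdot c_F,
\end{equation}
where $c_F$ is the distinguished class of degree one found by Voisin \cite{V3}. The components of a class $a\in A$ will be denoted by $a_4$, $a_2$, and $a_0$.

\subsection{}
The lines meeting a general line $L_0\subset X$ form a smooth surface $i\colon F_{L_0}\hookrightarrow F$. Completing $L_0$ and a line $N\in F_{L_0}$ to a plane section $L_0+N+\iota(N)$ of $X$ defines an involution $\iota$ of this surface, with quotient a nodal quintic $\pi\colon F_{L_0}\to D_{L_0}\subset\PP^3$. We write $\CH_0(F_{L_0})^\pm$ for the groups of invariant and anti-invariant classes.

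The purpose of this note is to give a simpler proof of the following theorem of Huybrechts \cite[Theorem~1.1]{H1}.

\begin{thm}\label{thm:main}
Let $X$ be a smooth cubic fourfold and $L_0\subset X$ a general line.
\begin{enumerate}
\item The map $i_*$ sends $\CH_0(F_{L_0})^+_{\hom}\simeq\CH_0(D_{L_0})_{\hom}$ into $A_4$, and it is non-zero on this group if $L_0$ is very general. Modulo $A_4$, the image of $i_*\pi^*\colon\CH_0(D_{L_0})\to A$ is generated by
$$c_F(L_0)\coloneqq 2c_F-[L_0]_2.$$
\item The map
$$\CH_0(F_{L_0})^-\lra A_2,\qquad z\longmapsto (i_*z)_2,$$
is an isomorphism, and $[L]\mapsto(-1/2)[F_L]|_{F_{L_0}}$ induces its inverse. If $L_0$ is very general, then $i_*\CH_0(F_{L_0})^-\not\subset A_2$.
\end{enumerate}
\end{thm}

In \cite{H1}, the non-vanishing in (i) is stated for very general $X$. This hypothesis turns out to be unnecessary.

\subsection{}
The original proof has three substantial steps, and we replace each of them.

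\begin{itemize}
\item The formula for the inverse in (ii) is obtained in \cite{H1} by excess intersection, since $F_N\cap F_{L_0}$ contains a curve when $N$ meets $L_0$. This requires the canonical bundles of both surfaces and the restriction of the Pl\"ucker polarisation. We move $N-\iota(N)$, inside a cubic surface, to a combination of lines disjoint from $L_0$. All intersections are then transverse, and the factor $-2$ is the intersection number $(N-\iota(N))\cdot N$ on that surface.

\item Surjectivity in (ii) is deduced in \cite{H1} from Shen's isomorphism $\CH_0(F_{L_0})^-\simeq\CH_1(X)_{\hom}$; see \cite[Theorem~4.7]{S1} and \cite[Theorem~0.4]{H2}. We do not use this result. A rank count in the Picard group of a cubic surface takes its place.

\item The non-vanishing in (i) is proved in \cite{H1} by contradiction, after specialising to cubics for which $F$ has Picard number at least two. It depends on multiplicative properties of $\CH^*(F)$ from \cite{SV,V3}. We exhibit two points of $D_{L_0}$ whose difference is mapped to $(9/2)[L_0]_4$.
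\end{itemize}

The two remaining arguments are taken from \cite{H1}: the constancy of plane sections gives the inclusion in (i), and the cycle $[\iota(L_0)]-[L_0]$ gives the last assertion of (ii). The two degenerate triangles that we compare also occur there, in separate arguments.

The five lines meeting two skew lines are a classical tool for cubic threefolds; \textit{cf.}\ \cite{CG,Mu}. Shen \cite{S2} derived relations among one-cycles from such secant lines in all dimensions, and our surjectivity argument amounts to a weak form of his relation for two lines. Closest to our method is \cite[Section~2]{SV0}, where Shen and Vial study $\CH_0(F)$ by means of the $27$ lines on the cubic surface spanned by two lines. The push-forward to $F$ of formula \eqref{eq:minus2} below follows from \cite[Proposition~20.7]{SV}, but the theorem needs it on $F_{L_0}$. An analogue of Theorem~\ref{thm:main} for double EPW sextics, again relying on \cite{S1}, was recently proved by Laterveer, Mazzanti, and Vial \cite{LMV}. We do not revisit the second theorem of \cite{H1}, on products of divisors, which is deduced there from (i).

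\section{Zero-cycles on the Fano variety}

This section collects the known facts that are needed to work with \eqref{eq:dec}. None of them concerns the Chow group of $F_{L_0}$.

\subsection{}\label{sec:standard}
Let $Z$ be a connected smooth projective variety. We use three standard properties of zero-cycles.
\begin{enumerate}[label={\rm(\alph*)}]
\item The points of any dense open subset of $Z$ generate $\CH_0(Z)$.
\item If $H^1(Z,\mathcal O_Z)=0$, then the group $\CH_0(Z)_{\hom}$ of classes of degree zero is a $\QQ$-vector space. Indeed, it is divisible, and it is torsion-free by \cite{Ro}.
\item If an endomorphism $\Gamma_*$ of $\CH_0(Z)$ is induced by a correspondence, then $\{x\in Z\mid\Gamma_*[x]=0\}$ is a countable union of closed subsets; \textit{cf.}\ \cite[Section~3.1]{V4}.
\end{enumerate}

\subsection{}
Let $p\colon\LL\to F$ be the universal line, with evaluation map $q\colon\LL\to X$. The Fano correspondence
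$$\varphi\coloneqq q_*p^*\colon A\lra\CH_1(X)$$
sends a point of $F$ to the class of the corresponding line. The class of the surface of lines meeting $L$ is $[F_L]=\psi[L]$, where $\psi\coloneqq p_*q^*\circ\varphi\colon A\to\CH_2(F)$.

For a general line $L$, there is a unique plane tangent to $X$ along $L$, and it cuts out a cycle $2L+f(L)$. This defines Voisin's dominant rational map $f\colon F\dashrightarrow F$; see \cite{V2}. We take the following from Shen and Vial.
\begin{itemize}
\item The decomposition \eqref{eq:dec} is the decomposition into eigenspaces of $f_*$, with eigenvalues $4$, $-2$, and $1$ on $A_4$, $A_2$, and $A_0$; see \cite[Theorem~21.9]{SV}.
\item One has $A_4\neq0$, as a consequence of $H^{4,0}(F)\ne0$; see \cite[Introduction, C.2]{SV}.
\item If $g$ is the Pl\"ucker class, then by \cite[Lemma~18.2]{SV} every $a\in A$ satisfies
\begin{equation}\label{eq:f}
f_*a=4a+g^2\cdot\psi(a)-24\deg(a)\,c_F.
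\end{equation}
\end{itemize}
These statements hold with integral coefficients by (b). Moreover, $A_4$ and $A_2$ are $\QQ$-vector spaces, and $a_0=\deg(a)\,c_F$ for all $a\in A$.

The next lemma is also contained in \cite{SV}, and its first assertion is one of the equivalent definitions of $A_4$ used in \cite{H1}. We include the short deduction.

\begin{lem}\label{lem:triangle}
One has $A_4=\ker(\varphi)$. If a plane cuts out on $X$ a cycle $L+L'+L''$ of three lines, not necessarily distinct, then
$$[L]+[L']+[L'']\equiv 3c_F\pmod{A_4}.$$
\end{lem}

\begin{proof}
Every plane section has class $h^3\in\CH_1(X)$, where $h$ is the hyperplane class. Applying this to $2L+f(L)$ and using (a), we find
\begin{equation}\label{eq:phif}
\varphi(2a+f_*a)=\deg(a)\,h^3\quad\text{for all }a\in A.
\end{equation}
Hence $\varphi$ vanishes on $6A_4=A_4$. Conversely, $\varphi(a)=0$ implies $\deg(a)=0$ and $\psi(a)=0$, and so $f_*a=4a$ by \eqref{eq:f}. Finally, \eqref{eq:phif} for $a=c_F$ reads $\varphi(3c_F)=h^3$, which gives the second assertion.
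\end{proof}

\begin{lem}\label{lem:vg}
A very general line $L\subset X$ satisfies $[L]_4\ne0$.
\end{lem}

\begin{proof}
We have $18[L]_4=(f_*+2)(f_*-1)[L]$. By (b) and (c), the lines with $[L]_4=0$ therefore form a countable union of closed subsets of $F$. None of these equals $F$, because $A_4\neq0$.
\end{proof}

\section{Cubic surfaces through a fixed line}

From now on $L_0\subset X$ is a general line, and we abbreviate $S\coloneqq F_{L_0}$ and $D\coloneqq D_{L_0}$. We view $\PP^3$ as the space of planes containing $L_0$. Such a plane cuts $X$ in $L_0$ and a residual conic.

\subsection{}\label{sec:S}
The geometry of $S$ was described by Voisin \cite[Section~3]{V1}; see also \cite[Theorem~0.1 and Section~2.1]{H2}. The planes with singular residual conic form the quintic surface $D\subset\PP^3$, whose only singularities are nodes. The surface $S$ is smooth and connected, contains the point $L_0$, and satisfies $H^1(S,\mathcal O_S)=0$. The fibre of $\pi\colon S\to D=S/\iota$ over a plane $t$ consists of the two components $N,\iota(N)$ of its residual conic. In particular, $\pi$ is \'etale at $N$ if $N\ne\iota(N)$.

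By (b), the group $\CH_0(S)^-$ is a $\QQ$-vector space and equals the image of $1-\iota_*$. The pull-back $\pi^*[t]=[N]+[\iota(N)]$ provides the identification
$$\CH_0(D)_{\hom}\simeq\CH_0(S)^+_{\hom}$$
in the theorem; \textit{cf.}\ \cite[Section~4.1]{H2}. Indeed, $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\iota_*$, and both sides are $\QQ$-vector spaces. For the left side, apply (b) to the minimal resolution of $D$, which has the same group of zero-cycles.

\subsection{}
The planes parametrised by a line $\ell\subset\PP^3$ sweep out a three-dimensional linear subspace of $\PP^5$. Its intersection with $X$ is a cubic surface $\Sigma_\ell\supset L_0$.

\begin{lem}\label{lem:smooth}
The general line in $S$ lies on a smooth surface $\Sigma_\ell$, and so does the general line in $F$.
\end{lem}

\begin{proof}
For general $\ell$, the surface $\Sigma_\ell$ is smooth away from $L_0$ by Bertini's theorem. It is singular at $x\in L_0$ only if $\ell$ lies in the plane of $\PP^3$ defined by the tangent hyperplane of $X$ at $x$. This condition on $\ell$ has codimension two, while $x$ varies in a curve. So the open set $U$ of all $\ell$ with $\Sigma_\ell$ smooth is non-empty.

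The union of the lines $\ell\in U$ is open in $\PP^3$, and it meets $D$ because every line does. Taking its preimage under $\pi$ proves the first assertion. The lines in $X$ that are disjoint from $L_0$ and project from $L_0$ onto a member of $U$ form an open subset of $F$. It is non-empty, since on a smooth cubic surface every line is disjoint from some other line.
\end{proof}

Let $\Sigma=\Sigma_\ell$ be smooth; we refer to \cite[Section~V.4]{Ha} for the configuration of its lines. Exactly ten lines of $\Sigma$ other than $L_0$ meet $L_0$. They are the components of the five singular fibres of the conic bundle $\Sigma\to\ell$, which we write as
$$N_j+N_j',\qquad N_j'=\iota(N_j)\neq N_j,\qquad j=1,\dots,5.$$
Thus $\ell$ meets the quintic $D$ in exactly five distinct points, and hence transversally.

\begin{lem}\label{lem:pic}
The Picard group of $\Sigma$ has the following properties.
\begin{enumerate}
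\item The lines $L_0$, $N_j$, and $N_j'$ span $\Pic(\Sigma)\otimes\QQ$.
\item The lines disjoint from $L_0$ generate $L_0^\perp\subset\Pic(\Sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The five classes $N_j-N_j'$ have square $-4$. They are orthogonal to each other and to the two independent classes $L_0$ and $N_1+N_1'$. As $\Pic(\Sigma)$ has rank seven, this proves (i).

For (ii), write $\Sigma$ as the blow-up of $\PP^2$ in six points, with exceptional lines $E_1,\dots,E_5$ and $E_6=L_0$. Then $L_0^\perp$ is generated by $E_1,\dots,E_5$ and the strict transform of the line through the first two points.
\end{proof}

\section{Invariant and anti-invariant cycles}

\subsection{}
The invariant part only requires plane sections of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $t\in D$ be a plane, cutting out $L_0+N+\iota(N)$. Lemma~\ref{lem:triangle} gives
\begin{equation}\label{eq:inv}
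i_*\pi^*[t]=[N]+[\iota(N)]\equiv 3c_F-[L_0]\equiv 2c_F-[L_0]_2\pmod{A_4}.
\end{equation}
So all points of $D$ have image $c_F(L_0)$ in $A/A_4$. This class therefore generates the image of $\CH_0(D)$, and classes of degree zero are mapped into $A_4$.

Since $L_0$ is general and $f$ is dominant, $f$ is defined at $L_0$, and $L_0=f(L)$ for a general line $L$. The planes tangent to $X$ along $L_0$ and along $L$ cut out
$$L_0+L_0+f(L_0)\qquad\text{and}\qquad L_0+L+L,$$
and so they are points $t_0,t_1\in D$. Using $[f(L_0)]_4=4[L_0]_4$ and $[L_0]_4=4[L]_4$, we find that the image of their difference in $A_4$ is
\begin{equation}\label{eq:nine}
i_*\pi^*([t_0]-[t_1])=[L_0]_4+[f(L_0)]_4-2[L]_4=\tfrac92\,[L_0]_4.
\end{equation}
For very general $L_0$, this is non-zero by Lemma~\ref{lem:vg}.
\end{proof}

\subsection{}
For the anti-invariant part, consider the homomorphism
$$\rho\colon\CH_1(X)\lra\CH_0(S),\qquad\gamma\longmapsto(p_*q^*\gamma)|_S,$$
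which sends the class of a line $L$ to $[F_L]|_S$. It can be applied to a divisor class on a cubic surface $\Sigma\subset X$ via the push-forward $\Pic(\Sigma)=\CH_1(\Sigma)\to\CH_1(X)$.

\begin{lem}\label{lem:key}
Let $\Sigma=\Sigma_\ell$ be smooth and let $\gamma\in L_0^\perp\subset\Pic(\Sigma)$. Then
$$\rho(\gamma)=\sum_{j=1}^5\left((\gamma\cdot N_j)\,[N_j]+(\gamma\cdot N_j')\,[N_j']\right)\quad\text{in }\CH_0(S),$$
where the intersection numbers are taken on $\Sigma$.
\end{lem}

\begin{proof}
Both sides are additive in $\gamma$. By Lemma~\ref{lem:pic}(ii), we may thus assume that $\gamma$ is a line $M\subset\Sigma$ disjoint from $L_0$.

Let $p_S\colon\LL_S\to S$ and $q_S\colon\LL_S\to X$ be the restrictions of $p$ and $q$ to the smooth threefold $\LL_S\coloneqq p^{-1}(S)$. By base change, $\rho=p_{S*}q_S^*$. A line in $X$ that meets both $L_0$ and $M$ lies in their span, and hence in $\Sigma$. So $q_S^{-1}(M)$ consists of one point $(N,x)$ for each of those lines $N$ among the $N_j,N_j'$ with $M\cdot N=1$, where $\{x\}=M\cap N$.

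It remains to check that $q_S$ is transverse to $M$ at such a point. Since $M$ has codimension three, we have to show that a tangent vector $v$ of $\LL_S$ at $(N,x)$ with $dq_S(v)\in T_xM$ is zero. Near $(N,x)$, the composition of $q_S$ with the projection from $L_0$ is $\pi\circ p_S$, and this projection maps $M$ onto $\ell$. Hence $d(\pi\circ p_S)(v)$ is tangent to both $\ell$ and $D$, and so it vanishes. As $\pi$ is \'etale at $N$, the vector $v$ is tangent to the fibre of $p_S$, which $q_S$ maps isomorphically onto $N$. But $T_xN\cap T_xM=0$, and therefore $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:smooth}, a general $N\in S$ is one of the ten lines meeting $L_0$ on a smooth surface $\Sigma_\ell$. The class $\gamma=N-\iota(N)$ has intersection number $-2$ with $N$ and $2$ with $\iota(N)$. It is orthogonal to $L_0$ and to the other eight lines. Lemma~\ref{lem:key} thus yields
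$$\rho(\gamma)=-2\left([N]-[\iota(N)]\right).$$
By (a) in Section~\ref{sec:standard}, these classes $[N]-[\iota(N)]$ generate $\CH_0(S)^-$. As $\psi$ vanishes on $A_4$, we obtain
\begin{equation}\label{eq:minus2}
\psi\left((i_*z)_2\right)|_S=\psi(i_*z)|_S=-2z\quad\text{for all }z\in\CH_0(S)^-.
\end{equation}
Hence $z\mapsto(i_*z)_2$ is an isomorphism onto a $\QQ$-subspace $V\subset A_2$, with inverse given by the asserted formula.

Next we show that $V=A_2$. For every $N\in S$, we have $[N]_2+[\iota(N)]_2=-[L_0]_2$ by \eqref{eq:inv}, and so
$$2[N]_2+[L_0]_2=[N]_2-[\iota(N)]_2\in V.$$
Taking $N=L_0$ gives $[L_0]_2\in V$, and then $[N]_2\in V$ for all $N\in S$. Now let $M\in F$ be general. By Lemmas~\ref{lem:smooth} and~\ref{lem:pic}(i), a positive multiple of $M$ is linearly equivalent, on a smooth surface $\Sigma_\ell$, to an integral combination of lines belonging to $S$. Since $\ker(\varphi)=A_4$, the same relation holds in $A/A_4$. Thus $[M]_2\in V$, and these classes generate $A_2$ by (a).

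Finally, the plane $t_0$ above shows that $\iota(L_0)=f(L_0)$. The anti-invariant class $[\iota(L_0)]-[L_0]$ is therefore mapped to $3[L_0]_4-3[L_0]_2$. For very general $L_0$, this does not lie in $A_2$ by Lemma~\ref{lem:vg}.
\end{proof}

\begin{remark}
By \eqref{eq:nine}, the image of $\CH_0(D_{L_0})_{\hom}\to A_4$ contains $\QQ\cdot[L_0]_4$. So these images together span $A_4$ as $L_0$ runs through the general lines of any smooth cubic fourfold. For the corresponding statement on double EPW sextics, see \cite[Theorem~2]{LMV}.
\end{remark}

\end{document}
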